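\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\textnormal{p.v.}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{Convergence and rigidity of solutions to fractional\\ pure critical exponent problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem
\[
(-\Delta)^su=|u|^{2^\star_s-2}u,\qquad u\in D^s_0(\Omega),\qquad 2^\star_s:=\frac{2N}{N-2s},\qquad 0<s<\frac N2 .
\]
Hern\'andez-Santamar\'ia and Salda\~na found least-energy symmetric solutions, including sign-changing ones when $N\geq4$. They proved that, as the order tends to $s$, these solutions converge in norms of order $t<s$, and only locally if $\Omega=\R^N$. We show that sign-changing entire solutions exist for every $s$ if and only if $N\geq 3$. More precisely, on the line every nontrivial solution is a bubble up to sign, and the same is true in the plane when $s$ is close to $1$. No symmetry or energy bound is assumed. In the same cases we exclude all nontrivial solutions in strictly star-shaped domains. We also extend the convergence to all $t<s+\frac12$ in bounded domains, which is optimal in general, and make it global in $\R^N$ for $2s-\frac N2<t<2s+1$.
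\end{abstract}

\section{Introduction}

This paper deals with the solutions of
\begin{equation}\label{P}
(-\Delta)^su=|u|^{2^\star_s-2}u,\qquad u\in D^s_0(\Omega),\qquad 2^\star_s:=\frac{2N}{N-2s}.
\end{equation}
Here $N\geq1$, $0<s<\frac N2$, $\Omega$ is $\R^N$ or a smooth bounded domain, and $D^s_0(\Omega)$ is the completion of $C^\infty_c(\Omega)$ in the norm $\|u\|_s:=(\int|\xi|^{2s}|\widehat u|^2)^{1/2}$.

In $\R^N$, problem \eqref{P} is the fractional Yamabe equation of the round sphere. By \cite{CLO,Li}, its positive solutions are the \emph{bubbles}
\begin{equation}\label{bubble}
b_{N,s}\Big(\frac{\lambda}{\lambda^2+|x-x_0|^2}\Big)^{\frac N2-s},\qquad \lambda>0,\quad x_0\in\R^N,
\end{equation}
where $b_{N,s}>0$ is a constant. For $N\geq3$, sign-changing entire solutions were obtained in \cite{Ding,dPMPP,Clapp} for $s=1$, in \cite{BSW} for integer $s$, in \cite{GM} for $s\in(\frac12,1)$, and in \cite{ABR} for all $s$. The plane has been treated only recently. Castro, Fern\'andez and Garc\'ia \cite{CFG} constructed sign-changing solutions for $N=2$, $s=\frac12$, and expressed the belief that the method of \cite{GM} adapts to $N=2$, $s\in(\frac12,1)$. Further planar solutions of polygonal type appear in the preprint \cite{Broken}, whose full text was not available to us. We know of no existence or nonexistence result for sign-changing solutions on the line, and of no nonexistence result in the plane.

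Our starting point is the work of Hern\'andez-Santamar\'ia and Salda\~na \cite{HS}. They construct least-energy symmetric solutions for every $s$, with examples that change sign if $N\geq4$, and prove their convergence as $s$ varies. We have two aims. The main one is to find the exact range of dimensions in which sign-changing solutions exist for every $s$. The other is to carry the convergence to the energy norm and beyond, without cut-off functions.

We identify $\R^N\cup\{\infty\}$ with $\Sp$ by stereographic projection, so that $O(N)$ is the subgroup of $O(N+1)$ fixing $\infty$. The \emph{lift} of a function $u$ to $\Sp$ is
\[
u^\sharp(x):=\Big(\frac{1+|x|^2}{2}\Big)^{\frac N2-s}u(x).
\]
Let $G$ be a closed subgroup of $O(N+1)$ and $\phi:G\to\{-1,1\}$ a continuous homomorphism such that
\begin{itemize}
\item[$(A_1)$] every $G$-orbit in $\Sp$ is infinite or a single point;
\item[$(A_2)$] the isotropy group of some point of $\Sp$ is contained in $\ker\phi$.
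\end{itemize}
If $G$ has a fixed point, we choose coordinates so that $G\subset O(N)$. This is the setting of \cite{Clapp,HS}, and the only one that we use for bounded $\Omega$. We call $u$ \emph{$\phi$-equivariant} if $u^\sharp\circ\gamma=\phi(\gamma)u^\sharp$ for all $\gamma\in G$. A \emph{least-energy solution} is a nontrivial $\phi$-equivariant solution of \eqref{P} that minimizes the Sobolev quotient among $\phi$-equivariant functions. It changes sign if $\phi$ is surjective.

We begin with bounded domains.

\begin{theo}\label{T:bdd}
Let $G\subset O(N)$ and $\phi$ satisfy $(A_1)$ and $(A_2)$, and let $\Omega$ be a smooth bounded $G$-invariant domain without $G$-fixed points. Let $s_k\to s$ in $(0,\frac N2)$ and let $u_k$ be a least-energy solution of order $s_k$. Then there is a least-energy solution $u$ of order $s$ such that, along a subsequence,
\[
u_k\to u\quad\text{in }D^t_0(\Omega)\quad\text{for all }t\in[0,s+\tfrac12).
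\]
\end{theo}

The range in \cite[Theorem 1.1]{HS} is $t<s$. The new endpoint cannot be included in general. Indeed, if $s\leq1$ and $\phi\equiv1$, then $u$ has one sign, Hopf's lemma gives $|u|\geq c\operatorname{dist}(\cdot,\partial\Omega)^s$, and Hardy's inequality shows that $u\notin D_0^{s+1/2}(\Omega)$. The proof adapts to the critical nonlinearity the translation method of Savar\'e \cite{Sa}, which was applied to the linear fractional problem in \cite{BN}.

Our rigidity results hold when
\begin{equation}\label{range}
N=1\ \text{ and }\ 0<s<\tfrac12,\qquad\text{or}\qquad N=2\ \text{ and }\ s_0<s<1,
\end{equation}
where $s_0<1$ is the absolute constant of Proposition \ref{P:plane}.

\begin{theo}\label{T:star}
Assume \eqref{range}, and let $\Omega$ be a smooth bounded domain whose outer normal satisfies $x\cdot\nu>0$ on $\partial\Omega$. Then $u\equiv0$ is the only solution of \eqref{P}.
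\end{theo}

For nonnegative solutions, nonexistence is known from \cite{RS} if $s<1$, and from \cite[Proposition 1.2]{HS} in balls if $s>1$. The sign-changing case is pointed out as open in \cite{MSS,HS}, since no suitable unique continuation principle is available.

We now turn to entire solutions.

\begin{theo}\label{T:entire}
Let $\Omega=\R^N$, and let $G\subset O(N+1)$ and $\phi$ satisfy $(A_1)$ and $(A_2)$.
\begin{enumerate}
\item (Existence) There is a least-energy solution for every $s\in(0,\frac N2)$. For each $N\geq3$, one can choose $G$ and $\phi$ with $\phi$ surjective.
\item (Convergence) Let $s_k\to s$ in $(0,\frac N2)$ and let $u_k$ be a least-energy solution of order $s_k$. If $G\subset O(N)$, replace $u_k$ by $\lambda_k^{N/2-s_k}u_k(\lambda_k\,\cdot+\xi_k)$ for suitable $\lambda_k>0$ and $G$-fixed points $\xi_k\in\R^N$. Then there is a least-energy solution $u$ of order $s$ such that, along a subsequence, $u_k^\sharp\to u^\sharp$ uniformly on $\Sp$ and
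\[
\|u_k-u\|_t\to0\qquad\text{for all }t\in(2s-\tfrac N2,\,2s+1).
\]
\end{enumerate}
\end{theo}

In \cite[Theorem 1.3]{HS} the convergence holds for $t<s$, after multiplication by a function in $C_c^\infty(\R^N)$. Our interval always contains $t=s$. Its lower endpoint is optimal, because a bubble has $\|u\|_t=\infty$ for $t\leq2s-\frac N2$. For $G\not\subset O(N)$, the existence part is a variant of Ding's argument \cite{Ding,BSW,ABR}, and we claim no novelty for it.

Our main result shows that the restriction $N\geq3$ comes from the equation and not from the method.

\begin{theo}\label{T:rigid}
Assume \eqref{range} and let $\Omega=\R^N$. If $u$ is a nontrivial solution of \eqref{P}, then $u$ or $-u$ is a bubble \eqref{bubble}. Consequently, \eqref{P} has a sign-changing entire solution for every $s\in(0,\frac N2)$ if and only if $N\geq3$.
\end{theo}

Together with \cite{CFG}, this shows that in the plane the answer depends on $s$, and that no construction can cover all of $(\frac12,1)$. We do not determine the exact set of orders for which planar sign-changing solutions exist. Our proof gives no useful numerical value of $s_0$.

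Both rigidity proofs use Pohozaev identities with vector fields that are not symmetries of the equation; fractional identities for general vector fields were studied in \cite{DFW}. On the line we send a zero of $u$ to infinity and use the field $x^3$, which produces a definite quadratic form. In the plane we use the field $1/z$. This gives a nonlocal substitute for the vanishing of the Hopf differential on the sphere: $|\nabla u|^2$ is bounded at every point by $1-s$ times integrals of the Taylor remainder. If $u$ has a zero, a barrier yields a point where the gradient is not small and these integrals are bounded. The use of a contact point to control such integrals goes back to Caffarelli and Silvestre \cite{CS}.

Section \ref{S:prelim} collects the framework and the results that we quote. Section \ref{S:bounds} contains estimates that are uniform in $s$, and Section \ref{S:rigid} contains the two rigidity results. Theorems \ref{T:bdd} and \ref{T:star} are proved in Section \ref{S:bdd}, and Theorems \ref{T:entire} and \ref{T:rigid} in Section \ref{S:entire}. Two planar lemmas are left to the appendix.

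\section{Preliminaries}\label{S:prelim}

\subsection{Functional framework}

We write $q:=2^\star_s$, $q':=q/(q-1)$ and $f(t):=|t|^{q-2}t$, adding an index $k$ when the order is $s_k$. The $L^r$-norm is $|\cdot|_r$, and $C^{1,\beta}_b$ is the space of functions with finite global $C^{1,\beta}$-norm. We fix a radial $\chi\in C^\infty_c(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_1$. For $s\in(0,1)$,
\[
(-\Delta)^su(x)=c_{N,s}\,\pv\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad c_{N,s}>0,\qquad c_{2,s}=\frac{4^ss\,\Gamma(1+s)}{\pi\,\Gamma(1-s)}.
\]

For $0<s<\frac N2$, the inverse of $(-\Delta)^s$ is the Riesz potential $I_sg:=a_{N,s}|\cdot|^{2s-N}*g$. By the Hardy--Littlewood--Sobolev (HLS) inequality, $u$ is an entire solution of \eqref{P} if and only if $u\in L^q(\R^N)$ and $u=I_sf(u)$. By conformal invariance \cite{Lieb}, $|u^\sharp|_q=|u|_q$ and this equation is equivalent to
\begin{equation}\label{sphere}
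u^\sharp=K_sf(u^\sharp),\qquad K_sh(\zeta):=a_{N,s}\int_{\Sp}|\zeta-\omega|^{2s-N}h(\omega)\,d\omega .
\end{equation}
Here $|\zeta-\omega|$ is the distance in $\R^{N+1}$. The operator $K_s$ acts on spherical harmonics of degree $j$ as multiplication by $\Gamma(j+\frac N2-s)/\Gamma(j+\frac N2+s)$, and $\|u\|_s^2=\langle K_s^{-1}u^\sharp,u^\sharp\rangle$.

For bounded $\Omega$, let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. We need the following known facts.

\begin{theo}\label{T:boundary}
Let $s<1$ and let $u$ solve \eqref{P} in a smooth bounded domain.
\begin{enumerate}
\item[(a)] \textnormal{(\cite[Theorem 3.2]{IMS}, \cite[Theorems 1.1 and 1.4, Corollary 1.3]{RS})} The function $u$ is bounded, $u\in C^s(\R^N)\cap C^1(\Omega)$, $|\nabla u|\leq Cd^{s-1}$, $u/d^s\in C(\overline\Omega)$, and $\int_{\partial\Omega}(u/d^s)^2\,x\cdot\nu=0$. If $\Omega$ is star-shaped, then $u$ cannot be positive in $\Omega$.
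\item[(b)] \textnormal{(\cite{Grubb}, see also \cite{AR})} If $f(u)\in C^\tau(\overline\Omega)$ with $\tau\in(0,1)$, then $u/d^s\in C^\theta(\overline\Omega)$ for every $\theta<\tau+s$.
\end{enumerate}
\end{theo}

\subsection{Symmetric setting}

Let $D^s_0(\Omega)^\phi$ be the subspace of $\phi$-equivariant functions, which is nontrivial by $(A_2)$. Set
\[
E_s:=\inf\big\{(\|u\|_s/|u|_q)^{N/s}:u\in D^s_0(\Omega)^\phi\setminus\{0\}\big\}>0 .
\]
A nontrivial $\phi$-equivariant solution satisfies $\|u\|_s^2=|u|_q^q\geq E_s$, with equality exactly when it has least energy. From \cite{HS} we use only the following.

\begin{theo}[{\cite[Theorems 1.1 and 1.3]{HS}}]\label{T:HS}
Let $G\subset O(N)$ and $\phi$ satisfy $(A_1)$ and $(A_2)$. If $\Omega=\R^N$, or if $\Omega$ is as in Theorem \ref{T:bdd}, then a least-energy solution exists for every $s\in(0,\frac N2)$. In the setting of Theorem \ref{T:bdd}, a subsequence of $(u_k)$ converges in $L^2(\Omega)$ to a least-energy solution of order $s$.
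\end{theo}

For the remaining groups we need a compactness property of the kind proved in \cite{Ding,HV}.

\begin{lem}\label{L:compact}
If all $G$-orbits in $\Sp$ are infinite, then the embedding $\iota:D_0^s(\R^N)^\phi\to L^q(\R^N)$ is compact.
\end{lem}

\begin{proof}
Fix $m\in\mathbb N$. By compactness of $\Sp$, there is $r>0$ such that every orbit contains $m$ points at mutual distance larger than $4r$. Let $h\in L^{q'}(\Sp)$ be equivariant with $|h|_{q'}=1$. Then $\int_{B_{2r}(\zeta)}|h|^{q'}\leq1/m$ for all $\zeta$. Cover $\Sp$ by balls $B_r(\zeta_i)$ whose doubles have bounded overlap, and let $K'$ be $K_s$ with its kernel restricted to $|\zeta-\omega|<r$. By HLS,
\[
|K'h|_q^q\leq C\sum_i\Big(\int_{B_{2r}(\zeta_i)}|h|^{q'}\Big)^{q-1}\leq Cm^{2-q},
\]
with $C$ independent of $m$. The operator $K_s-K'$ has a bounded kernel, so it is compact from $L^{q'}$ to $L^q$. Letting $m\to\infty$, we see that $K_s$ is compact on equivariant functions. On these functions $K_s$ is identified with $\iota\iota^*$, so $\iota$ is compact.
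\end{proof}

\subsection{Symmetries that force a change of sign}\label{S:groups}

For $N\geq3$, write $\R^{N+1}=\C^2\times\R^{N-3}$. Let $G$ consist of the maps
\[
(z_1,z_2,y)\mapsto(e^{i\theta}z_1,\sigma e^{i\theta}z_2,y),\qquad\theta\in\R,\quad\sigma\in\{-1,1\},
\]
and let $\phi$ assign to each map its sign $\sigma$. Points with $(z_1,z_2)=0$ are fixed and all other orbits are infinite. Points with $z_1z_2\neq0$ have trivial isotropy. Hence $(A_1)$ and $(A_2)$ hold, and $\phi$ is surjective.

\section{Uniform bounds and asymptotic estimates}\label{S:bounds}

The first lemma is the standard regularity lifting argument.

\begin{lem}\label{L:reg}
If $u$ is an entire solution, then $u^\sharp\in C(\Sp)$. In particular, $u$ vanishes at infinity and $|f(u)|\leq C(1+|x|)^{-N-2s}$. If $s<1$, then $u\in C_b^{1,\beta}$ for some $\beta\in(0,1)$ with $1+\beta>2s$.
\end{lem}

\begin{proof}
Let $v:=u^\sharp$, $r\in(q,\infty)$, and $Th:=K_s(|v|^{q-2}1_{\{|v|>L\}}h)$. Since $|v|^{q-2}\in L^{N/2s}$, HLS shows that for large $L$ the operator $T$ is a contraction on both $L^q(\Sp)$ and $L^r(\Sp)$. By \eqref{sphere}, $v-Tv$ is bounded, so $v\in L^r$. As $r$ is arbitrary, \eqref{sphere} gives $v\in C(\Sp)$. The last claim follows by iterating the Schauder estimates \cite[Propositions 2.8 and 2.9]{Si}, because $f$ is locally Lipschitz.
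\end{proof}

\begin{lem}\label{L:mass}
Let $s$ range over a compact subset of $(0,\frac N2)$ and let $E>0$. There is $L>1$ with the following property. Let $u$ be a nontrivial entire solution with $|u|_q^q\leq E$, let $v$ be either $u$ on $\R^N$ or $u^\sharp$ on $\Sp$, and let $M:=\max|v|=|v(\zeta)|$. Then
\[
\int_{B_{Lr}(\zeta)}|v|^q\geq\frac1L,\qquad\text{where }r:=M^{-\frac{2}{N-2s}}.
\]
\end{lem}

\begin{proof}
In the integral equation for $v(\zeta)$, split the integral at distances $\eps r$ and $r/\eps$ from $\zeta$. Use $|v|\leq M$ in the inner part and H\"older's inequality in the other two. Since $M^{q-2}r^{2s}=1$ and $r^{s-N/2}=M$, we get
\[
M\leq CM\Big(\eps^{2s}+\eps^{s-\frac N2}\Big(\int_{B_{r/\eps}(\zeta)}|v|^q\Big)^{1/q'}+\eps^{\frac N2-s}E^{1/q'}\Big).
\]
It remains to fix $\eps$ small.
\end{proof}

\begin{lem}\label{L:energy}
Let $s_k\to s$ in $(0,\frac N2)$. Then $\limsup E_{s_k}\leq E_s$. If least-energy solutions $u_k$ of order $s_k$ converge a.e.\ to a nontrivial $\phi$-equivariant solution $u$ of order $s$, then $u$ has least energy and $|u_k|^{q_k}\to|u|^q$ in $L^1(\Omega)$.
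\end{lem}

\begin{proof}
If $\Omega$ is bounded, $E_s$ can be computed with equivariant functions in $C_c^\infty(\Omega)$. If $\Omega=\R^N$, it can be computed with functions whose lift is an equivariant polynomial. For a fixed test function, or a fixed lift, the quotient is continuous in $s$. This proves the first claim. By Fatou's lemma,
\[
E_s\leq|u|_q^q\leq\liminf E_{s_k}\leq\limsup E_{s_k}\leq E_s,
\]
and Scheff\'e's lemma gives the convergence in $L^1$.
\end{proof}

\section{Two rigidity results}\label{S:rigid}

The hypotheses in this section are chosen to cover both entire solutions and solutions in star-shaped domains, extended by zero.

\subsection{The line}

\begin{prop}\label{P:line}
Let $N=1$, $0<s<\frac12$, $|g|\leq C(1+|x|)^{-1-2s}$, and $u=I_sg$. Assume that $g=f(u)$ a.e.\ in $\{u\neq0\}$ and in a neighborhood of $0$, that $u$ is $C^1$ near $0$, and that $v(x):=|x|^{2s-1}u(1/x)$ belongs to $W^{1,1}_{loc}(\R)$. If $u(0)=0$, then $u\equiv0$.
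\end{prop}

\begin{proof}
\emph{Step 1: Send the zero to infinity.} Let $h(x):=|x|^{-1-2s}g(1/x)$, which is bounded. The substitution $y\mapsto1/y$ gives $v=I_sh$ and $a_{1,s}\int h=u(0)=0$. Also, $h=f(v)$ a.e.\ in $\{v\neq0\}$. Near $0$ we have $|g(x)|\leq C|x|^{q-1}$, and $q-1>1$. Therefore
\begin{equation}\label{moments}
\int_\R h=0,\qquad\int_\R(1+|x|)^{1+2s}|h|<\infty .
\end{equation}

\emph{Step 2: A Pohozaev identity.} Let $F:=|v|^q/q$. Since $v'=0$ a.e.\ in $\{v=0\}$, we have $F'=hv'$ and $F=\frac{1-2s}2hv$ a.e. Hence, for $X\in C_c^\infty(\R)$,
\begin{equation}\label{poho1}
\int Xhv'+\frac{1-2s}{2}\int X'hv=0 .
\end{equation}
Let $k(t):=a_{1,s}|t|^{2s-1}$, and let $k_\eps$ and $v_\eps$ be the convolutions of $k$ and $v$ with an even mollifier at scale $\eps$. By scaling, $|tk_\eps'(t)|\leq Ck(t)$. Since $k_\eps'$ is odd and $v_\eps'\to v'$ in $L^1_{loc}$, dominated convergence yields
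\begin{align*}
\int Xhv'&=\lim_{\eps\to0}\frac12\iint h(x)h(y)(X(x)-X(y))k'_\eps(x-y)\,dx\,dy\\
&=-\frac{1-2s}2\iint h(x)h(y)\frac{X(x)-X(y)}{x-y}k(x-y)\,dx\,dy.
\end{align*}
Thus \eqref{poho1} becomes
\begin{equation}\label{poho2}
\iint\frac{h(x)h(y)}{|x-y|^{1-2s}}H_X(x,y)\,dx\,dy=0,\qquad H_X(x,y):=\frac{X'(x)+X'(y)}2-\frac{X(x)-X(y)}{x-y}.
\end{equation}

\emph{Step 3: The cubic field.} The error formula for the trapezoidal rule gives $|H_X|\leq\frac1{12}|X'''|_\infty(x-y)^2$. Take $X_n(x):=x^3\chi(x/n)$. Then $|X_n'''|_\infty$ does not depend on $n$, and $H_{X_n}\to\frac12(x-y)^2$ pointwise. By \eqref{moments}, we may pass to the limit in \eqref{poho2}:
\[
\iint h(x)h(y)|x-y|^{1+2s}\,dx\,dy=0 .
\]
Since $1+2s<2$, we have $|t|^{1+2s}=c\int_\R(1-\cos t\xi)|\xi|^{-2-2s}d\xi$ with $c>0$. Fubini's theorem and $\int h=0$ now give $\int|\widehat h|^2|\xi|^{-2-2s}d\xi=0$. Hence $h=0$ and $u\equiv0$.
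\end{proof}

\subsection{The plane}

In this subsection and in the appendix, $N=2$ and $s\in[\frac34,1)$. The letters $c,C$ denote positive \emph{absolute} constants. We identify $\R^2$ with $\C$ and write $\partial:=\frac12(\partial_1-i\partial_2)$ and $\bar\partial:=\frac12(\partial_1+i\partial_2)$. Powers and quotients of points are complex, a dot is the real scalar product, and $dz$ is Lebesgue measure.

We call a real function $u$ \emph{admissible} if $u\in C_b^{1,\beta}$ for some $\beta\in(2s-1,1)$, $u=I_sg$ with $g\in L^1\cap L^2$, and
\[
g=\kappa f(u)\quad\text{in }\{u\neq0\}\quad\text{for some constant }\kappa>0 .
\]
Then $g=(-\Delta)^su$ is bounded and H\"older continuous. From $\widehat u=|\xi|^{-2s}\widehat g$ we get $\nabla u\in L^2$ and $\widehat u\in L^1$, so $u$ vanishes at infinity. Admissibility is preserved by translations, dilations, and multiplication by nonzero constants.

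For $\sigma\in(-\frac12,1)$, let $T_\sigma$ be the principal value convolution with $z^{-2}|z|^{-2\sigma}$. In polar coordinates, its Fourier multiplier is found to be
\begin{equation}\label{symbol}
-2\pi\frac{\bar\xi}{\xi}|\xi|^{2\sigma}\int_0^\infty\frac{J_2(r)}{r^{1+2\sigma}}\,dr=-\frac{\pi\,\Gamma(1-\sigma)}{4^\sigma\,\Gamma(2+\sigma)}\,\frac{\bar\xi}{\xi}\,|\xi|^{2\sigma},
\end{equation}
where $J_2$ is the Bessel function.

Let $\mathcal V$ be the space of functions $v$ that belong to $C_b^{1,\beta}$ for some $\beta\in(2s-1,1)$ and satisfy $v(0)=0$, $\nabla v\in L^2$ and $(-\Delta)^sv\in L^2$. For $v,w\in\mathcal V$, set
\[
Dv:=\frac{\partial v}{z}-\frac{1-s}2\,\frac v{z^2},\qquad\cB(v,w):=\int Dw\,(-\Delta)^sv+Dv\,(-\Delta)^sw,\qquad[v]^2:=\int\frac{v^2}{|z|^{2+2s}}\,dz .
\]
The derivatives in $\cB$ cancel, and Lemma \ref{L:bilinear} shows that
\begin{equation}\label{Bbound}
|\cB(v,w)|\leq C(1-s)[v][w]\qquad\text{for all }v,w\in\mathcal V .
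\end{equation}

\begin{lem}\label{L:gradient}
There is an absolute $s_1\in[\frac34,1)$ with the following property. Let $s\in(s_1,1)$, let $u$ be admissible, let $x\in\R^2$, and set $R(z):=u(x+z)-u(x)-\chi(z)\nabla u(x)\cdot z$. Then
\begin{equation}\label{gradient}
|\nabla u(x)|^2\leq C(1-s)\int\frac{R^2}{|z|^{2+2s}}\,dz+C(1-s)^2|u(x)|\int\frac{|R|}{|z|^{2+2s}}\,dz .
\end{equation}
\end{lem}

\begin{proof}
We may take $x=0$. Let $v:=u-u(0)$ and $\ell(z):=\chi(z)\nabla u(0)\cdot z$. Then $v=\ell+R$, and all three functions lie in $\mathcal V$.

The function $F:=\kappa|u|^q/q$ is $C^1$ and satisfies $F=\frac{1-s}2gu$ and $\partial F=g\,\partial u$ a.e. Hence $g\,Du=\partial(F/z)$ a.e., and
\[
\int_{\eps<|z|<L}g\,Du=\frac12\int_0^{2\pi}\big(F(Le^{i\theta})-F(\eps e^{i\theta})\big)e^{-2i\theta}d\theta\to0\qquad\text{as }\eps\to0,\ L\to\infty.
\]
Since $Du=Dv-\frac{1-s}2u(0)z^{-2}$, this means that $\cB(v,v)=(1-s)u(0)\,T_0g(0)$. By \eqref{symbol},
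\[
T_0g=\frac{4^s\Gamma(2+s)}{\Gamma(1-s)}\,T_su ,
\]
and this holds at every point because both sides are continuous. The kernel of $T_s$ is even and has mean zero on circles, while $\ell$ is odd. So $T_su(0)=\int R\,z^{-2}|z|^{-2s}dz$. As $1/\Gamma(1-s)\leq C(1-s)$, we obtain
\begin{equation}\label{Bvv}
|\cB(v,v)|\leq C(1-s)^2|u(0)|\int\frac{|R|}{|z|^{2+2s}}\,dz .
\end{equation}

Next, consider $\ell_e(z):=\chi(z)\,e\cdot z$ with $|e|=1$. As $s\to1$, we have $(-\Delta)^s\ell_e\to-4\partial\bar\partial\ell_e$ uniformly and $D\ell_e\to\partial\ell_e/z$ in $L^1$. Using $\bar\partial(1/z)=\pi\delta_0$, we find that, uniformly in $e$,
\[
\cB(\ell_e,\ell_e)\to-4\int\frac{\bar\partial\big((\partial\ell_e)^2\big)}{z}\,dz=4\pi(\partial\ell_e(0))^2 .
\]
The limit has modulus $\pi$. Hence there is an absolute $s_1$ such that $|\cB(\ell,\ell)|\geq|\nabla u(0)|^2$ for $s>s_1$. Moreover, $[\ell]^2\leq C|\nabla u(0)|^2/(1-s)$. From $\cB(\ell,\ell)=\cB(v,v)-2\cB(\ell,R)-\cB(R,R)$ and \eqref{Bbound},
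\[
|\nabla u(0)|^2\leq|\cB(v,v)|+C(1-s)^{1/2}|\nabla u(0)|\,[R]+C(1-s)[R]^2 .
\]
Young's inequality and \eqref{Bvv} give \eqref{gradient}.
\end{proof}

\begin{prop}\label{P:plane}
There is an absolute $s_0\in[\frac34,1)$ such that, for $s\in(s_0,1)$, every admissible function with a zero vanishes identically.
\end{prop}

\begin{proof}
Let $s>s_1$, and let $u\not\equiv0$ be admissible with $Z:=\{u=0\}\neq\emptyset$. We show that $1-s$ is bounded below by a positive absolute constant.

\emph{Step 1: Normalization.} Since $u$ is bounded and Lipschitz, the supremum of $r^{-3}\int_{B_r(y)}u^2$ over $y\in Z$ and $r>0$ is finite and positive. After a translation, a dilation, and multiplication by a constant, we may assume that
\begin{equation}\label{normal}
0\in Z,\qquad\int_{B_1}u^2\geq\frac12,\qquad\int_{B_r(y)}u^2\leq r^3\quad\text{for all }y\in Z,\ r>0 .
\end{equation}
As $2+2s\geq\frac72$, summing over dyadic annuli gives
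\begin{equation}\label{tail}
\int_{|z|>r}\frac{1+u(x+z)^2}{|z|^{2+2s}}\,dz\leq C_r\qquad\text{for }|x|\leq2,\ r>0,
\end{equation}
where $C_r$ depends only on $r$.

\emph{Step 2: A ball where $u$ is not small.} For $\eps\in(0,1)$, the set $\{x\in B_1:\operatorname{dist}(x,Z)<\eps\}$ is covered by $C\eps^{-2}$ balls of radius $2\eps$ centered on $Z$. By \eqref{normal}, the integral of $u^2$ over this set is at most $C\eps$. Fix an absolute $\eps$ that makes it at most $\frac14$. Cover the rest of $B_1$ by $C\eps^{-2}$ balls of radius $\eps/4$ centered in that remainder. One of them carries an absolute amount of $\int u^2$. Thus there is $x_0\in B_1$ with
\[
\rho:=\operatorname{dist}(x_0,Z)\in[\eps,1],\qquad\int_{B_{\rho/4}(x_0)}u^2\geq c .
\]
Replacing $u$ by $-u$ if necessary, we have $u>0$ and $(-\Delta)^su>0$ in $B_\rho(x_0)$. The weak Harnack inequality (Lemma \ref{L:harnack}) and \eqref{tail} yield $c\leq\inf_{B_{\rho/4}(x_0)}u+C(1-s)$. Either $1-s\geq c/(2C)$ and we are done, or
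\begin{equation}\label{lower}
u\geq m\quad\text{in }B_{\rho/4}(x_0)
\end{equation}
for an absolute $m\in(0,1]$. We assume the latter.

\emph{Step 3: A contact point.} Fix an absolute $\delta\in(0,\eps/4)$ with $5\sqrt\delta<m/2$, and let $y_0\in Z\cap\partial B_\rho(x_0)$. The set $B_{4\delta}(y_0)\cap B_{\rho-2\delta}(x_0)$ contains a ball of radius $\delta$. By \eqref{normal}, this ball contains a point $x_1$ with $u(x_1)^2\leq64\delta/\pi$, so $u(x_1)<m/2$. Define
\[
\psi(x):=\frac{m\delta}{\rho-|x-x_0|}\qquad\text{for }x\in B_\rho(x_0).
\]
Then $u(x_1)+\psi(x_1)<m$. On the other hand, $u+\psi\geq m$ where $|x-x_0|\geq\rho-\delta$, and also in $B_{\rho/4}(x_0)$ by \eqref{lower}. Hence $u+\psi$ attains its minimum over $B_\rho(x_0)$ at a point $x_*$ with $\rho/4\leq|x_*-x_0|<\rho-\delta$. There $\nabla u=-\nabla\psi$, so
\begin{equation}\label{contact}
0<u(x_*)\leq1,\qquad m\delta\leq|\nabla u(x_*)|\leq m/\delta .
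\end{equation}
Let $R$ be the remainder of Lemma \ref{L:gradient} at $x_*$. The second derivatives of $\psi$ in $B_{\delta/2}(x_*)$ are bounded by an absolute constant. By minimality, there is an absolute $A$ such that
\begin{equation}\label{semi}
R(z)\geq-A|z|^2\qquad\text{for }|z|\leq\delta/2 .
\end{equation}

\emph{Step 4: Bounds for the remainder.} By \eqref{tail} and \eqref{contact},
\begin{equation}\label{Rtail}
\int_{|z|>\delta/8}\frac{|R|+R^2}{|z|^{2+2s}}\,dz\leq C .
\end{equation}
We have $c_{2,s}\int R\,|z|^{-2-2s}dz=-(-\Delta)^su(x_*)<0$. With \eqref{semi} and \eqref{Rtail}, this gives
\begin{equation}\label{R1}
\int\frac{|R|}{|z|^{2+2s}}\,dz\leq2\int\frac{R^-}{|z|^{2+2s}}\,dz\leq\frac C{1-s}.
\end{equation}

Now let $V:=R+A|z|^2\chi$. Then $V(0)=0$ and $V\geq0$ in $B_{\delta/2}$. The function $V$ differs from $u(x_*+\cdot)$ by a constant and by $(A|z|^2-\nabla u(x_*)\cdot z)\chi$, whose fractional Laplacian is bounded uniformly in $s$. Hence $(-\Delta)^sV\geq-C$ in $B_{\delta/2}$. Also $\int V^-|z|^{-2-2s}dz\leq C$, by \eqref{Rtail}. Lemma \ref{L:harnack} gives $\int_{B_r}V^2\leq Cr^{2+4s}$ for $r\leq\delta/8$, and the same bound follows for $R$. Summing over dyadic annuli and using \eqref{Rtail},
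\begin{equation}\label{R2}
\int\frac{R^2}{|z|^{2+2s}}\,dz\leq C+C\sum_{j\geq0}2^{-2sj}\leq C .
\end{equation}
Inserting \eqref{contact}, \eqref{R1} and \eqref{R2} in \eqref{gradient}, we conclude that $(m\delta)^2\leq C(1-s)$.
\end{proof}

\section{Nonexistence and convergence of solutions in bounded domains}\label{S:bdd}

\begin{proof}[Proof of Theorem \ref{T:star}]
Let $u$ be a solution and $\varphi:=u/d^s$. By Theorem \ref{T:boundary}, $\varphi=0$ on $\partial\Omega$, and $\varphi\in C^\theta(\overline\Omega)$ for every $\theta<2s$, since $f(u)\in C^s(\overline\Omega)$.

Let $N=1$. Then $|u|\leq Cd^{5s/2}$. Define $g:=f(u)$ in $\Omega$, and $g(x):=-c_{1,s}\int_\Omega u(y)|x-y|^{-1-2s}dy$ for $x\notin\overline\Omega$. In this integral $d(y)\leq C|x-y|$, so $|g|\leq C(1+|x|)^{-1-2s}$. The distribution $(-\Delta)^su-g$ belongs to $H^{-s}(\R)$ and is supported at two points. It vanishes because $s<\frac12$, and so $u=I_sg$. By Theorem \ref{T:boundary}(a), applied to $u$ and $-u$, the function $u$ has a zero in $\Omega$. We translate this zero to $0$. Since $u\in W^{1,1}(\R)$ has compact support, Proposition \ref{P:line} applies, and $u\equiv0$.

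Let $N=2$. Then $\varphi\in C^1(\overline\Omega)$, and
\[
\nabla u=d^s\Big(\nabla\varphi+s\,\frac\varphi d\,\nabla d\Big)\qquad\text{in }\Omega.
\]
Thus $u$ and $f(u)$ are Lipschitz. Fix $\beta\in(2s-1,s)$. Theorem \ref{T:boundary}(b) now gives $\varphi\in C^{1,\beta}(\overline\Omega)$. Since $\varphi=0$ on $\partial\Omega$, it follows that $\varphi/d\in C^\beta(\overline\Omega)$. Hence $\nabla u\in C^\beta(\overline\Omega)$ and $\nabla u=0$ on $\partial\Omega$. So $u\in C^{1,\beta}(\R^2)$ has compact support, and it is admissible. By Proposition \ref{P:plane}, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bdd}]
By Theorem \ref{T:HS} and Lemma \ref{L:energy}, along a subsequence $u_k\to u$ in $L^2$ and a.e., where $u$ has least energy, and $|u_k|^{q_k}\to|u|^q$ in $L^1$. In particular $\|u_k\|_{H^{s_k}}\leq C$, where from now on $C$ is independent of $k$. We claim that
\begin{equation}\label{claim}
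\sup_k\|u_k\|_{H^{s_k+\theta}(\R^N)}<\infty\qquad\text{for every }\theta\in(0,\tfrac12).
\end{equation}
The theorem follows from \eqref{claim} by interpolation, because $D^t_0(\Omega)$ consists of the functions in $H^t(\R^N)$ supported in $\overline\Omega$.

By a partition of unity, it suffices to bound $w:=\eta u_k$ when $\eta\in C_c^\infty(\R^N)$ satisfies $(\overline\Omega\cap\operatorname{supp}\eta)+h\subset\Omega$ for all $h$ in a truncated open cone $\mathcal C\subset B_1$ with vertex $0$. Write $v^h:=v(\cdot-h)$ and $\delta_hv:=v-v^h$. Then $\delta_hw\in D^{s_k}_0(\Omega)$ for $h\in\mathcal C$.

Let $A_k:=(1-\Delta)^{s_k}$. The operators $A_k-(-\Delta)^{s_k}$ and $[A_k,\eta]$ are uniformly bounded from $H^{s_k}$ to $H^{1-s_k}$. For the first, this is clear from its symbol. For the second, it follows from Young's inequality and the bound
\[
|\langle\xi\rangle^{2s_k}-\langle\xi'\rangle^{2s_k}|\leq C\langle\xi-\xi'\rangle^{C}\langle\xi\rangle^{s_k-1}\langle\xi'\rangle^{s_k},\qquad\langle\xi\rangle:=(1+|\xi|^2)^{1/2}.
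\]
Hence $A_kw=\eta f_k(u_k)+b_k$ in $\Omega$, with $\|b_k\|_{H^{1-s_k}}\leq C$. We test this equation with $\delta_hw$. Translation invariance of the norm gives $\langle A_kw,\delta_hw\rangle=\frac12\|\delta_hw\|^2_{H^{s_k}}$. Also $\|\delta_hw\|_{H^{s_k-1}}\leq C|h|$ and $|\delta_hw-\eta\,\delta_hu_k|_{q_k}\leq C|h|$. Therefore
\[
\tfrac12\|\delta_hw\|_{H^{s_k}}^2\leq\int\eta^2f_k(u_k)\,\delta_hu_k+C|h| .
\]
By Taylor's formula, $f_k(u_k)\delta_hu_k\leq\frac1{q_k}\delta_h(|u_k|^{q_k})+CW(\delta_hu_k)^2$, where $W:=|u_k|^{q_k-2}+|u_k^h|^{q_k-2}$. In the first term we move the translation onto $\eta^2$, and obtain
\[
\|\delta_hw\|_{H^{s_k}}^2\leq C\int W(\delta_hw)^2+C|h| .
\]

The functions $|u_k|^{q_k}$ are equi-integrable. Hence, given $\eps>0$, there is $L$ independent of $k$ and $h$ such that $W\leq L+W'$ with $|W'|_{N/2s_k}\leq\eps$. We use the Sobolev inequality for $W'$, and split $|\delta_hw|_2^2$ into high and low frequencies:
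\[
\int W(\delta_hw)^2\leq C\eps\|\delta_hw\|^2_{H^{s_k}}+L|\delta_hw|_2^2\leq2C\eps\|\delta_hw\|^2_{H^{s_k}}+C_\eps|h|^2 .
\]
For small $\eps$ we conclude that $\|\delta_hw\|^2_{H^{s_k}}\leq C|h|$ for all $h\in\mathcal C$. By scaling, $\int_{\mathcal C}|1-e^{-ih\cdot\xi}|^2|h|^{-N-2\theta}dh\geq c|\xi|^{2\theta}$ for $|\xi|\geq1$. Consequently,
\[
\|w\|^2_{H^{s_k+\theta}}\leq C+C\int_{\mathcal C}|h|^{1-N-2\theta}dh\leq C,
\]
which proves \eqref{claim}.
\end{proof}

\section{Existence, convergence, and classification of entire solutions}\label{S:entire}

\begin{proof}[Proof of Theorem \ref{T:entire}]
If $G\subset O(N)$, existence is part of Theorem \ref{T:HS}. Otherwise all orbits are infinite, and $E_s$ is attained by Lemma \ref{L:compact}. The gradient of the Sobolev quotient at a minimizer is $\phi$-equivariant and orthogonal to $D_0^s(\R^N)^\phi$, hence zero. So a multiple of the minimizer solves \eqref{P}. Section \ref{S:groups} provides a surjective $\phi$ for every $N\geq3$.

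We turn to the convergence. Let $v_k:=u_k^\sharp$, the lift being of order $s_k$. By Lemma \ref{L:energy}, $E:=\sup_k|u_k|_{q_k}^{q_k}<\infty$. Let $L$ be given by Lemma \ref{L:mass}. We pass to subsequences freely.

\emph{Step 1: If $G$ has no fixed point, then $(v_k)$ is uniformly bounded.} Otherwise $\max|v_k|=|v_k(\zeta_k)|\to\infty$ with $\zeta_k\to\zeta$. By Lemma \ref{L:mass} and equivariance, $|v_k|^{q_k}$ has mass at least $1/L$ in shrinking balls around each point $\gamma\zeta_k$. Since $G\zeta$ is infinite, more than $LE$ of these balls are disjoint for large $k$, which is impossible.

\emph{Step 2: If $G\subset O(N)$, then $(v_k)$ is uniformly bounded after rescaling.} Dilate so that $\max|u_k|=|u_k(x_k)|=1$. Then $\int_{B_L(\gamma x_k)}|u_k|^{q_k}\geq1/L$ for all $\gamma\in G$. Write $x_k=\xi_k+y_k$, where $\xi_k$ is the orthogonal projection of $x_k$ onto the fixed-point space. If $|y_k|\to\infty$, then a limit point of $y_k/|y_k|$ has an infinite orbit, and we reach the same contradiction as in Step 1. So $(y_k)$ is bounded, and after translating by $\xi_k$ we may assume that $(x_k)$ is bounded.

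In the formula $u_k(x)=I_{s_k}f_k(u_k)(x)$, the region $|y-x|>r$ contributes at most $Cr^{s_k-N/2}$, by H\"older's inequality. The kernels converge in $L^1_{loc}$, and $|f_k(u_k)|\leq1$. Hence $(u_k)$ is equicontinuous and converges locally uniformly to a $\phi$-equivariant function $u\not\equiv0$. By Fatou's lemma $u\in L^q$, and $u=I_sf(u)$. Lemma \ref{L:energy} shows that $|u_k|^{q_k}$ converges in $L^1(\R^N)$; equivalently, $|v_k|^{q_k}$ converges in $L^1(\Sp)$. These functions therefore cannot carry mass $1/L$ on shrinking balls, and Lemma \ref{L:mass} shows that $(v_k)$ is uniformly bounded.

\emph{Step 3: Uniform convergence.} By \eqref{sphere}, the sequence $(v_k)$ is equicontinuous, so it converges uniformly to a $\phi$-equivariant solution $u^\sharp$ of \eqref{sphere}. This solution is nontrivial because $\int|v_k|^{q_k}\geq1/L$, and $u$ has least energy by Lemma \ref{L:energy}.

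\emph{Step 4: Convergence in Sobolev norms.} Fix $n\in\mathbb N$ with $1/n\leq2s_k$ for all $k$. By the formula for their eigenvalues, the operators $K_{s_k}$ are uniformly bounded from $H^\tau(\Sp)$ to $H^{\tau+1/n}(\Sp)$. The maps $f_k$ are uniformly Lipschitz on bounded intervals, so they preserve bounded subsets of $H^\tau\cap L^\infty$ for $0\leq\tau\leq1$. After $n$ applications of \eqref{sphere}, we find that $(f_k(v_k))$ is bounded in $H^1(\Sp)$. It follows that
\[
g_k:=f_k(u_k)=\Big(\frac2{1+|x|^2}\Big)^{\frac N2+s_k}f_k(v_k)
\]
is bounded in $H^1(\R^N)$. By dominated convergence, $g_k\to f(u)$ in $L^1(\R^N)$.

Now $\widehat u_k=|\xi|^{-2s_k}\widehat g_k$, and $\widehat g_k$ converges uniformly. If $t>2s-\frac N2$, then dominated convergence gives $\int_{|\xi|<r}|\xi|^{2t}|\widehat u_k-\widehat u|^2\to0$ for every $r>1$. If $t<2s+1$, then for large $k$
\[
\int_{|\xi|>r}|\xi|^{2t}|\widehat u_k|^2\leq Cr^{2(t-2s_k-1)},
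\]
and likewise for $u$. Letting $k\to\infty$ and then $r\to\infty$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Let $u$ be an entire solution with a zero, which we place at the origin. If $N=1$, then $|x|^{2s-1}u(1/x)$ is again an entire solution. By Lemma \ref{L:reg}, both functions are $C^1$, and Proposition \ref{P:line} applies with $g=f(u)$. If $N=2$, then $u$ is admissible by Lemma \ref{L:reg}, and Proposition \ref{P:plane} applies. In both cases $u\equiv0$.

A nontrivial solution therefore has a strict sign. By \cite{CLO,Li}, every positive solution $u\in L^q(\R^N)$ of $u=I_sf(u)$ is a bubble. The last assertion follows from this and the first part of Theorem \ref{T:entire}.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{The bilinear estimate}

\begin{lem}\label{L:bilinear}
The form $\cB$ is well defined on $\mathcal V$ and satisfies \eqref{Bbound}.
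\end{lem}

\begin{proof}
First let $v,w\in C_c^\infty(\C\setminus\{0\})$. We claim that
\begin{equation}\label{kernel}
\cB(v,w)=-\frac{(1+s)c_{2,s}}2\iint\frac{v(x)}{x^2}\,\frac{w(y)}{y^2}\,\frac{(x-y)^2}{|x-y|^{2+2s}}\,dx\,dy .
\end{equation}
With $(-\Delta)^s$ defined as a Fourier multiplier, both sides are holomorphic in $s$ on the strip $|\operatorname{Re}s|<1$. It thus suffices to consider $s\in(-1,-\frac12)$. In that range $(-\Delta)^s$ is a Riesz potential with kernel $-c_{2,s}k$, where $k(x,y):=|x-y|^{-2-2s}\in W^{1,1}_{loc}$. Since $\partial_yk=-(1+s)k/(y-x)$, integration by parts gives
\[
\int Dw\,(-\Delta)^sv=-(1+s)c_{2,s}\iint v(x)w(y)k(x,y)\Big(\frac1{y(y-x)}+\frac1{2y^2}\Big)dx\,dy .
\]
Adding the symmetric term proves \eqref{kernel}, because
\[
\frac1{y(y-x)}+\frac1{x(x-y)}+\frac1{2y^2}+\frac1{2x^2}=\frac{(x-y)^2}{2x^2y^2}.
\]

We return to $s\in[\frac34,1)$. The kernel $z^2|z|^{-2-2s}$ is the complex conjugate of the kernel of $T_{s-1}$. By \eqref{symbol}, its multiplier is bounded by $C|\xi|^{2s-2}$. Since $c_{2,s}\leq C(1-s)$,
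\[
|\cB(v,w)|\leq C(1-s)\,\|v/z^2\|_{s-1}\,\|w/z^2\|_{s-1}.
\]
Herbst's inequality \cite{He} states that, for $0<\tau<1$,
\[
\|h\|_{-\tau}\leq2^{-\tau}\,\frac{\Gamma(\frac{1-\tau}2)}{\Gamma(\frac{1+\tau}2)}\,\big||z|^\tau h\big|_2 .
\]
The constant is bounded for $\tau=1-s\leq\frac14$, so $\|v/z^2\|_{s-1}\leq C[v]$. This proves \eqref{Bbound} for smooth $v,w$ with compact support in $\C\setminus\{0\}$. By mollification, it holds for all $v,w\in\mathcal V$ with such supports.

Now let $v\in\mathcal V$ be arbitrary; in the rest of the proof, constants in $O(\cdot)$ may depend on $v$ and $s$. Fix $r\in(2,\frac2{2s-1})$ and set $\chi_n:=\chi(\cdot/n)$ and $v_n:=v\chi_n-v\chi(n\,\cdot)$ for $n\geq2$. Then $[v_n]\leq[v]<\infty$. We have $|Dv_n|\leq C(|\nabla v|/|z|+|v|/|z|^2)$, and this majorant lies in $L^{r'}$, where $r':=\frac r{r-1}\in(1,2)$. Hence $Dv_n\to Dv$ in $L^{r'}$. It remains to show that $(-\Delta)^sv_n\to(-\Delta)^sv$ in $L^r$.

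The functions $n\,v(\cdot/n)\chi$ are bounded in $C^{1,\beta}$ and supported in $B_2$. By scaling, $|(-\Delta)^s(v\chi(n\,\cdot))|_r=O(n^{2s-1-2/r})\to0$. Next,
\[
(-\Delta)^s(v\chi_n)-\chi_n(-\Delta)^sv=v(-\Delta)^s\chi_n-c_{2,s}\int\frac{(v(\cdot)-v(y))(\chi_n(\cdot)-\chi_n(y))}{|\cdot-y|^{2+2s}}\,dy .
\]
Since $v$ is bounded and Lipschitz and $s>\frac12$, the right-hand side is $O(1/n)$ in $B_{4n}$ and $O(n^2|z|^{-2-2s})$ outside. Its $L^r$-norm is $O(n^{2/r-1})\to0$. Finally, $\chi_n(-\Delta)^sv\to(-\Delta)^sv$ in $L^r$, because $(-\Delta)^sv\in L^2\cap L^\infty$. Thus $\cB(v_n,w_n)\to\cB(v,w)$, and \eqref{Bbound} follows.
\end{proof}

\subsection{A weak Harnack inequality}

The next estimate is of a well-known type. We prove it to make the independence of $s$ explicit.

\begin{lem}\label{L:harnack}
Let $V\in C_b^{1,\beta}$ with $1+\beta>2s$, and let $M\geq0$. If $V\geq0$ and $(-\Delta)^sV\geq-M$ in $B_{4r}$, then
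\[
\Big(\frac1{r^2}\int_{B_r}V^2\Big)^{1/2}\leq C\Big(\inf_{B_r}V+Mr^{2s}+(1-s)r^{2s}\int_{|y|>4r}\frac{V^-(y)}{|y|^{2+2s}}\,dy\Big).
\]
\end{lem}

\begin{proof}
By scaling, take $r=\frac12$. For $x\in B_1$ we have (see \cite{Bu})
\[
V(x)=\int_{B_1}\mathcal G(x,y)(-\Delta)^sV(y)\,dy+\int_{|y|>1}\mathcal P(x,y)V(y)\,dy,
\]
where, with $t_0:=(1-|x|^2)(1-|y|^2)/|x-y|^2$,
\[
\mathcal G(x,y)=\frac{|x-y|^{2s-2}}{4^s\pi\Gamma(s)^2}\int_0^{t_0}\frac{t^{s-1}}{1+t}\,dt,\qquad\mathcal P(x,y)=\frac{\sin\pi s}{\pi^2|x-y|^2}\Big(\frac{1-|x|^2}{|y|^2-1}\Big)^s .
\]
Let $x,x'\in B_{1/2}$. For $y\in B_1$ we have $t_0\geq(1-|y|^2)/3$, and the integral in $\mathcal G$ is at most $\min\{t_0^s/s,\,1/s+\log^+t_0\}$. Considering $|y|\geq\frac34$ and $|y|<\frac34$ separately, we get
\[
c(1-|y|)^s\leq\mathcal G(x,y)\leq C(1-|y|)^s|x-y|^{-3/4}.
\]
Hence $\|\mathcal G(\cdot,y)\|_{L^2(B_{1/2})}\leq C\mathcal G(x',y)$. Also, $\mathcal P(x,y)\leq C\mathcal P(x',y)$ for $|y|>1$, and $\mathcal P(x,y)\leq C(1-s)|y|^{-2-2s}$ for $|y|\geq2$.

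Write $V=V_1-V_2$ in $B_1$, where $V_1$ is generated by the positive parts of the two data and $V_2$ by their negative parts. Minkowski's inequality gives $\|V_1\|_{L^2(B_{1/2})}\leq C\inf_{B_{1/2}}V_1$. In $B_{1/2}$ we have $0\leq V_2\leq CM+C(1-s)\int_{|y|>2}V^-|y|^{-2-2s}dy$. These two bounds give the claim.
\end{proof}

\end{document}
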